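# A pump-free mechanical dynamical Casimir effect with an arbitrarily slow oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an arbitrarily slow mirror can generate any prescribed flux of high-frequency photons from the vacuum, with no electromagnetic drive. We use the atom-cavity-mirror model in which Jiang and Jing reached a mechanical frequency of 1% of the photon frequency by driving the atom. Here the atom, or an ensemble of atoms, is undriven and is coupled to the cavity near the critical strength. A small mirror displacement then takes the lowest mode frequency to zero once per period. Pairs are created at that moment, and the mirror raises their frequency before they leave the cavity. We derive the yield with error bounds against the full Hamiltonian, including a quantized mirror, and obtain the steady flux in closed form from a master equation. All the radiated energy is mechanical. The price is a near-critical coupling, together with an atom number or atomic frequency that grows as the mirror slows.

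## I. Introduction

Vacuum fluctuations exert a force on static boundaries [1], and a time-dependent background can turn them into real particles [2]. In the dynamical Casimir effect (DCE), that background is a moving mirror [3,4]. The usual resonance requires a mechanical frequency $\omega_m$ of twice the cavity frequency $\omega_c$, which is very hard to reach. The effect has therefore been observed by modulating circuit parameters electrically [5,6].

Several proposals aim at a mechanical DCE (MDCE) with a lower $\omega_m$. Higher-order resonances $k\omega_m=2\omega_c$ need no pump, but they weaken quickly with $k$ [7,8]. A multimode cavity can upconvert Casimir radiation if its mode spacing is at most $\omega_m$ [9]. Qin *et al.* bridged the frequency gap with a two-photon drive [10]. Jiang and Jing reached $\omega_m=0.01\omega_c$ by combining one phonon and one excitation of a driven atom into a photon [11]. At that frequency the atomic drive supplies 99% of the photon energy, and the Casimir term contributes a fraction $\omega_m/2\omega_c=0.5\%$ of their effective coupling. A recently realized slow topological photon pump also relies on a microwave drive [12].

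Another line of work uses a vanishing gap. Vacanti *et al.* modulated the atomic frequency of a nearly critical Dicke model [13]. At criticality their numerical flux falls linearly with the modulation frequency, and they noted that the emitted photons have the low frequency of the soft mode. Orlando *et al.* showed that criticality enhances the flux and nonclassicality of such radiation [14]. An oscillator whose frequency touches zero is known to be excited at any sweep rate [15–17]. Repeated passages, including unstable ones, underlie cosmological preheating [18,19]. The idea of creating particles while they are light and releasing them once they are heavy comes from instant preheating [20].

In this work we apply these ideas to the Hamiltonian of Ref. [11] and its many-atom extension. The leading-order yield of one passage of an ideal oscillator is known [15–19]. We prove that it holds for the full atom-cavity-mirror system, even when it grows as a power of $1/\omega_m$, and we calculate the resulting emission. To our knowledge, this is the first pump-free MDCE in which both the photon frequency and the flux stay fixed as $\omega_m\to0$.

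Section II gives the effective Hamiltonian and the tuning condition. Sections III A and III B treat the lossless and dissipative regimes, and Sec. IV concludes.

## II. Theoretical model

We take $N$ two-level atoms, with collective spin $\mathbf S$, in a single-mode cavity with a movable mirror ($\hbar=1$):

$$
H=\omega_a(S_z+N/2)+\omega_ca^\dagger a+\omega_mb^\dagger b+V_{\rm AF}+V_{\rm OM}+V_{\rm DCE},\tag{1}
$$

$$
\begin{aligned}
V_{\rm AF}&=\frac{\lambda}{\sqrt N}(a+a^\dagger)(S_++S_-),\\
V_{\rm OM}&=ga^\dagger a(b+b^\dagger),\qquad V_{\rm DCE}=\frac g2(a^2+a^{\dagger2})(b+b^\dagger).
\end{aligned}\tag{2}
$$

For $N=1$ this is exactly the Hamiltonian of Ref. [11].

The mirror starts in a displaced thermal state with amplitude $B$ and thermal occupation $n_{\rm th}$. We shift $b\to b-Be^{-i\omega_mt}$ and write $a+a^\dagger=\sqrt{2\omega_c}\,q$, with conjugate momentum $p$. Up to c-numbers, $\omega_ca^\dagger a+V_{\rm OM}+V_{\rm DCE}$ becomes

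$$
\frac{p^2}{2}+\frac{\omega_c^2}{2}(1-2\epsilon\cos\omega_mt)q^2+\Delta H_m,\qquad
\Delta H_m=g\left(\omega_cq^2-\tfrac12\right)(b+b^\dagger).\tag{3}
$$

The relative stroke $\epsilon=2gB/\omega_c<1/2$ is fixed and may be small. We set $\mu^2=4\lambda^2\omega_c/\omega_a$ and reduce the atoms in two standard limits [21,22], keeping the remainder $\Delta H_a$ in each.

*One atom with large $\omega_a$.* The atomic terms equal $\frac12\omega_a(1+\sigma_z+u\sigma_x)$, with $u=\mu q\sqrt{2/\omega_a}$. The rotation $e^{-i\varphi\sigma_y/2}$ with $\varphi=\arctan u$ diagonalizes them and replaces $p$ by $p-\varphi'\sigma_y/2$. The lower eigenvalue $\frac12\omega_a(1-\sqrt{1+u^2})$ differs from $-\mu^2q^2/2$ by at most $\mu^4q^4/4\omega_a$. Thus

$$
H_{\rm eff}=\tfrac12\left[p^2+\Omega^2(t)q^2\right],\qquad \Omega^2(t)=\omega_c^2(1-2\epsilon\cos\omega_mt)-\mu^2.\tag{4}
$$

Both $\varphi'^2$ and $|\varphi''|$ are at most $2\mu^2/\omega_a$. For any state $\psi$ with the rotated atom in its lower level, we therefore have

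$$
\|\Delta H_a\psi\|\le\frac{\mu\|p\psi\|}{\sqrt{2\omega_a}}+\frac{\mu^2}{\omega_a}+\frac{\mu^4\|q^4\psi\|}{4\omega_a}.\tag{5}
$$

*Many atoms with any $\omega_a$.* We use $S_+=d^\dagger\sqrt{N-d^\dagger d}$ and set the root to zero for $d^\dagger d>N$, so that the spin space is an invariant subspace. Replacing $S_+$ by $\sqrt N d^\dagger$ gives

$$
H_{\rm eff}=\tfrac12\left(\mathbf p^T\mathbf p+\mathbf q^TK\mathbf q\right),\qquad
K=\begin{pmatrix}\omega_c^2(1-2\epsilon\cos\omega_mt)&\mu\omega_a\\ \mu\omega_a&\omega_a^2\end{pmatrix},\tag{6}
$$

where $\mathbf q=(q,(d+d^\dagger)/\sqrt{2\omega_a})$. Since $1-\sqrt{\max(1-x,0)}\le x$ for $x\geq0$,

$$
\|\Delta H_a\psi\|\le\frac{2\lambda}{N}\left\|(d^\dagger d+1)^{3/2}(a+a^\dagger)\psi\right\|.\tag{7}
$$

Let $\Omega^2<\Omega_+^2$ be the eigenvalues of $K$, which differ by at least $2\mu\omega_a$. In the eigenbasis, with mixing angle $\vartheta(t)$,

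$$
H_{\rm eff}=H_-+H_+-\dot\vartheta L,\qquad L=q_-p_+-q_+p_-.
$$

Here $H_-$ and $H_+$ are oscillators with squared frequencies $\Omega^2$ and $\Omega_+^2$. The operator

$$
G=\frac{(\Omega_+^2+\Omega^2)q_-q_++2p_-p_+}{\Omega_+^2-\Omega^2}\tag{8}
$$

satisfies $[G,H_-+H_+]=iL$. The unitary $e^{-i\dot\vartheta G}$ therefore removes the coupling and leaves a quadratic remainder with coefficients $O(\omega_m^2)$. This holds even where $\Omega^2\le0$. The unitary is the identity at the turning points of the mirror.

In both limits $\Omega^2$ is a smooth function of $-\cos\omega_mt$ with a positive derivative. Over one period, $|t|\le T/2=\pi/\omega_m$, it can be written as

$$
\Omega^2(t)=\nu^2W^2(\omega_mt)-sv,\qquad v=\nu\omega_m,\qquad \nu^2=w\epsilon\omega_c^2.\tag{9}
$$

The function $W$ is smooth and odd, with $W'(0)=1$ and $W>0$ on $(0,\pi]$. The factor $w$ is the weight of $q$ in the soft mode at $t=0$, and $w=1$ for Eq. (4). Our small parameter is $h=\omega_m/\nu$.

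The number $s$ measures how far the mirror overshoots the critical point. The frequency just touches zero ($s=0$) when

$$
\lambda=\tfrac12\sqrt{\omega_a\omega_c(1-2\epsilon)}.\tag{10}
$$

A positive $s$ needs only a relative increase of about $sh/2$ in the mirror amplitude. With the mirror at rest, the system is stable and gapped.

At the other turning point the frequency reaches $\Omega_{\max}$, which does not vanish with $\omega_m$. For $s=0$ it equals $2\sqrt\epsilon\,\omega_c$ for Eq. (4), and $\sqrt{2\epsilon}\,\omega_c$ for Eq. (6) with $\omega_a=\omega_c$. The first value is the largest possible for a mode that reaches zero, in any set of oscillators coupled through their coordinates. The reason is that the mirror changes $K$, and hence each eigenvalue, by at most $4\epsilon\omega_c^2$.

To control the approximations, let $\psi$ evolve under $H_{\rm eff}+\omega_mb^\dagger b$ and let $\Psi$ evolve under the full Hamiltonian. Both start from the same state, with the thermal mirror state purified. Duhamel's formula gives

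$$
\|\Psi-\psi\|\le\delta\equiv\int_{-T/2}^{T/2}\|(\Delta H_m+\Delta H_a)\psi\|\,dt.\tag{11}
$$

This holds for any self-adjoint extension of the cubic operator (1), because $\psi$ is smooth and rapidly decreasing.

The same inequality shows why the gap must be small, by the usual adiabatic argument [23]. Suppose that the ground state $\psi_0$ of the atom-cavity Hamiltonian $H_{\rm ac}$ stays smooth and gapped along a prescribed stroke. With $\langle\psi_0|\dot\psi_0\rangle=0$, the state $\psi_0+i(H_{\rm ac}-E_0)^{-1}\dot\psi_0$ solves the Schrödinger equation up to a phase and a residual $O(\omega_m^2)$. The excitation probability per period is then $O(\omega_m^2)$. A finite pump-free yield at $\omega_m\to0$ thus requires a gap that closes in the same limit.

## III. System dynamics

The atoms and the cavity are never driven. In the lossless regime the mirror oscillates freely, and in the dissipative regime a mechanical force maintains its amplitude. We allow

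$$
0\le s\le M\ln(1/h),\qquad \bar n\equiv e^{\pi s},\tag{12}
$$

for any fixed $M$. The symbol $\tilde O(x)$ denotes a quantity bounded by $Cx\ln^k(1/h)$ for small $h$. The constants may depend on $M$, $\epsilon$, and the frequency ratios held fixed. They do not depend on $h$, $s$, $g$, $n_{\rm th}$, $N$, or the single-atom $\omega_a$.

Photons leave through a passive high-pass port with a fixed cutoff $0<\Omega_f<\Omega_{\max}$. We model it by a zero-temperature dressed-state master equation, as in Ref. [11], evaluated at the instantaneous mirror position:

$$
\dot\rho=-i[H_{\rm eff},\rho]+\gamma(t)\sum_j\left(c_j\rho c_j^\dagger-\tfrac12\{c_j^\dagger c_j,\rho\}\right).\tag{13}
$$

Here $c_j(t)$ are the normal-mode annihilation operators, taken to decay at a common rate, and $\gamma(t)=0$ whenever $\Omega^2<\Omega_f^2$. The dissipator thus acts only while the modes vary adiabatically.

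### A. Lossless regime

The soft mode obeys $\ddot q+\Omega^2q=0$, where $q$ stands for $q_-$ in the many-atom case. Define

$$
\xi(\theta)={\rm sgn}(\theta)\Big[2\int_0^\theta W\Big]^{1/2},\qquad J=\frac{d\xi}{d\theta},\qquad
\zeta=\frac{\xi(\omega_mt)}{\sqrt h},\qquad q=\frac{y}{(\sqrt vJ)^{1/2}}.
$$

Since $W=\xi J$ and $\dot\zeta=\sqrt vJ$, the equation becomes exactly

$$
y''+(Q+R)y=0,\qquad Q=\zeta^2-s,\qquad R=s(1-J^{-2})-\frac{h}{\sqrt J}\frac{d^2\sqrt J}{d\xi^2}.\tag{14}
$$

The period corresponds to $|\zeta|\le\zeta_e=\xi(\pi)/\sqrt h$. The function $J$ is smooth, positive, and even in $\xi$, with $J(0)=1$. Hence

$$
R=\tilde O(h)(1+\zeta^2),\qquad R'=\tilde O(h)(1+|\zeta|).\tag{15}
$$

We use two standard facts about the case $R=0$. First, the Liouville–Green theorem [24] gives a solution $f$ such that, uniformly for $\zeta\ge\zeta_1\equiv\sqrt{2s+1}$,

$$
f=\frac{e^{-i\Phi}}{(4Q)^{1/4}}[1+O(\zeta^{-2})],\qquad
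f'=-i(Q/4)^{1/4}e^{-i\Phi}[1+O(\zeta^{-2})],\tag{16}
$$

where $\Phi'=\sqrt Q$. Its Wronskian is $ff^{*\prime}-f'f^*=i$. Second, the parabolic barrier has transmission probability $1/(1+e^{\pi s})$ [25]. Equivalently,

$$
f^*(-\zeta)=\alpha_0f(\zeta)+\beta_0f^*(\zeta),\qquad|\beta_0|^2=e^{\pi s}.\tag{17}
$$

We now show that $R$ changes $|\beta_0|$ only by a small relative amount.

For $\zeta_1\le\zeta\le\zeta_e$, write any solution of Eq. (14) as $y=C_1e^{-i\chi}f+C_2e^{i\chi}f^*$. We use the same coefficients for $y'$ and choose $\chi'=R|f|^2$. Variation of constants gives

$$
C_1'=-i\kappa^*C_2,\qquad C_2'=i\kappa C_1,\qquad\kappa=Rf^2e^{-2i\chi}.\tag{18}
$$

Equations (15) and (16) imply $\int|\kappa|d\zeta=\tilde O(1)$ and

$$
\kappa=\frac{iRe^{-2i\chi}}{4Q}\left(e^{-2i\Phi}\right)'+\tilde O(h/\zeta).
$$

The prefactor is $\tilde O(h)$. Its derivative is $\tilde O(h/\zeta)$, because $\chi'=\tilde O(h\zeta)$ and $h\zeta^2=O(1)$. Integration by parts shows that $\int\kappa\,d\zeta=\tilde O(h)$ on every subinterval. Integrating Eq. (18) by parts then bounds the change in each coefficient by $\tilde O(h)\sup(|C_1|+|C_2|)$. Outside the central interval, $R$ therefore changes only the phase, up to a relative error $\tilde O(h)$.

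For $|\zeta|\le\zeta_1$, put $r=\max(1,\sqrt{|Q|})$ and $E=r|y|^2+|y'|^2/r$. Differentiation yields

$$
|E'|\le\left(|r'|/r+|r-Q/r|+|R|\right)E.\tag{19}
$$

The first term integrates to at most $4\ln\zeta_1$, and the last to $\tilde O(h)$. The middle term vanishes for $Q\ge1$ and equals $2\sqrt{-Q}$ for $Q\le-1$. It is at most 2 on the remaining set, which has bounded length. Combining the two regions, $\sqrt E$ grows between any two points of the period by at most

$$
\tilde O(1)\exp\int\sqrt{\max(0,-Q)}\,d\zeta.\tag{20}
$$

The exponent is $\pi s/4$ across half of the barrier and $\pi s/2$ across all of it.

Let $F$ be the solution of Eq. (14) with $q=(2\Omega)^{-1/2}$ and $\dot q=-i\Omega q$ at $t=T/2$. By Eq. (16), it has $|C_1|=1+\tilde O(h)$ and $C_2=\tilde O(h)$ at $\zeta_e$, and hence also at $\zeta_1$. After a constant rephasing, $F-f$ and its derivative are therefore $\tilde O(h)$ at $\zeta_1$. The difference obeys Eq. (14) with the source $-Rf$, and $R=\tilde O(h)$ in the central interval. Equation (20) then gives, at $\zeta=0$,

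$$
|f|+|f'|=\tilde O(e^{\pi s/4}),\qquad|F-f|+|F'-f'|=\tilde O(he^{\pi s/4}).\tag{21}
$$

By symmetry, the solution with positive frequency at $t=-T/2$ is $F^*(-\zeta)=\alpha F+\beta F^*$. Its Wronskian with $F$ at the origin gives $\beta=i(|F|^2)'(0)$, and likewise $\beta_0=i(|f|^2)'(0)$. By Eqs. (17) and (21), the number of quanta created from the vacuum in one period is

$$
|\beta|^2=\bar n\,[1+\tilde O(h)].\tag{22}
$$

It remains to restore the neglected terms. Let $\Omega_*=\sqrt v(1+|\zeta|)$, so that

$$
\Omega_*=O(\omega_c),\qquad\int\frac{dt}{\Omega_*}=\tilde O(v^{-1}),\qquad\int\frac{dt}{\Omega_*^2}=O(v^{-3/2}).\tag{23}
$$

Equation (20) bounds the propagator in the variables $(\Omega_*^{1/2}q,\Omega_*^{-1/2}p)$. The upper mode is gapped and has a bounded propagator. In these variables, the remainder left after Eq. (8) has a generator of norm $O(\omega_m^2/\Omega_*)$, whose time integral is $\tilde O(h)$. We divide out the exponential in Eq. (20) and apply Gronwall's inequality. The remainder then changes the one-period propagator by $\tilde O(h\sqrt{\bar n})$, so Eqs. (20) and (22) also hold for the two-mode Hamiltonian (6).

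The state $\psi$ that starts from the vacuum of $H_{\rm eff}$ is Gaussian. By Eq. (20), all second moments of $a$ and $d$ are $\tilde O(\bar n\omega_c/\Omega_*)$, and $\langle p^2\rangle=\tilde O(\bar n\omega_c)$ for one atom. Wick's theorem bounds the higher moments. Inserting Eqs. (3), (5), (7), and (23) into Eq. (11), we find

$$
\delta=\tilde O\left(\frac{\bar ng\omega_c\sqrt{2n_{\rm th}+1}}{v}+\delta_a\right),\qquad
\delta_a=\begin{cases}\dfrac{\bar n^2\omega_c^4}{\omega_av^{3/2}}+\dfrac{\omega_c}{\omega_m}\sqrt{\dfrac{\bar n\omega_c}{\omega_a}},&\text{one atom},\\[3mm]
\dfrac{\bar n^2\omega_c^3}{Nv^{3/2}},&\text{many atoms}.\end{cases}\tag{24}
$$

The initial amplitude outside the spin space is $O(1/N)$ and is covered by this bound.

Equations (22) and (24) are our first main result. For every sufficiently small $\omega_m$, the error $\delta$ can be made arbitrarily small by decreasing $g$ at fixed $gB$, and increasing $N$ or $\omega_a$ at fixed $\mu$. After one period, the full system is then within $\delta$ of a squeezed vacuum with $\bar n[1+\tilde O(h)]$ quanta of frequency $\Omega_{\max}$. Neither strong single-photon optomechanical coupling nor ground-state cooling of the mirror is required.

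### B. Dissipative regime

We now take the limit $\delta\to0$ and solve Eq. (13). The dissipator adds $-\gamma(\Sigma-\Sigma_0)$ to the equation for the covariance matrix $\Sigma$, where $\Sigma_0(t)$ describes the instantaneous vacuum. With $\mathcal M$ the lossless propagator, the periodic solution is exactly

$$
\Sigma(t)=\int_{-\infty}^tdt'\,\gamma(t')e^{-\int_{t'}^t\gamma}\,\mathcal M(t,t')\Sigma_0(t')\mathcal M^T(t,t').\tag{25}
$$

While the port is open, the nonadiabatic terms are $O(\omega_m)$ and oscillate at frequencies bounded away from zero. Integration by parts shows that $\mathcal M$ is then a phase rotation of each mode, up to $O(h)$.

Let $\eta=\exp(-\int_0^T\gamma\,dt)$ be the fraction of quanta that survive one period. At the moment the port opens, Eq. (25) assigns the weight $(1-\eta)\eta^j$ to a vacuum that has passed the soft point $j+1$ times.

The one-period Bogoliubov matrix has unit determinant and trace $2x$, where $x=|\alpha|\cos\Theta$ and $\Theta=\arg\alpha$. By the Cayley–Hamilton theorem, $j+1$ passages create $|\beta|^2U_j^2(x)$ quanta, with $U_j$ the Chebyshev polynomial of the second kind. The occupation when the port opens is therefore

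$$
n=(1-\eta)|\beta|^2\sum_{j\ge0}\eta^jU_j^2(x)=\frac{(1+\eta)|\beta|^2}{(1+\eta)^2-4\eta x^2}.\tag{26}
$$

A fraction $1-\eta$ of these quanta is emitted in each period. For fixed $s$ and $\eta$, the flux is

$$
\Gamma=\frac{\omega_m}{2\pi}\,\frac{(1-\eta^2)\,\bar n}{(1+\eta)^2-4\eta(1+\bar n)\cos^2\Theta}\,[1+\tilde O(h)],\tag{27}
$$

provided that the denominator is positive and bounded away from zero. Its zero marks the threshold of parametric oscillation. If $4\eta(1+\bar n)<(1+\eta)^2$, the system is stable for every $\Theta$, so this phase needs no tuning.

Now let $s$ grow within the range (12), and choose $\eta=h/\bar n$. This needs only $\gamma=\tilde O(\omega_m)\ll\Omega_f$. Each passage multiplies the covariance by at most $O(\bar n)$, so the terms with $j\ge1$ contribute a relative $O(h)$. The flux is then $(\bar n\omega_m/2\pi)[1+\tilde O(h)]$. For any target flux $\Gamma_0$, we obtain our second main result:

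$$
s=\frac1\pi\ln\frac{2\pi\Gamma_0}{\omega_m}\quad\Longrightarrow\quad\Gamma=\Gamma_0[1+\tilde O(h)]\qquad(\omega_m\to0).\tag{28}
$$

This $s$ satisfies Eq. (12) for small $h$, and the required overshoot $sh/2$ tends to zero. The photons are emitted above the fixed frequency $\Omega_f$.

The energy source follows from Eq. (13), which gives

$$
\frac{d\langle H_{\rm eff}\rangle}{dt}=\langle\partial_tH_{\rm eff}\rangle-\gamma\sum_j\Omega_j\langle c_j^\dagger c_j\rangle.\tag{29}
$$

The left side averages to zero over a period, and $H_{\rm eff}$ depends on time only through the mirror position. The radiated power therefore equals the mechanical work per unit time. With the mirror at rest, the vacuum is stationary and nothing is emitted. The drive-induced background, which limits the signal-to-noise ratio to about 11 at $\omega_m=0.01\omega_c$ in Ref. [11], is absent.

As an example, take an ensemble with $\omega_a=\omega_c=2\pi\times25$ GHz and $\epsilon=0.02$, so that $\Omega_{\max}/2\pi=5$ GHz. A 5 MHz mirror gives $h\approx2\times10^{-3}$. A port with a 4 GHz cutoff is open for about 41% of the period. We use $\gamma/2\pi=12.5$ MHz, which is the loss rate simulated in Ref. [11] when scaled to a 5 GHz cavity. This gives $\eta\approx2\times10^{-3}$.

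**Table I.** Comparison at equal loss rate. The flux for Ref. [11] is its reported population, 0.19, times $\gamma$. Our entries are leading-order values of Eq. (27), and the range covers all $\Theta$.

| | Ref. [11] | $s=0$ | $s=1$ |
|---|---|---|---|
| Mechanical frequency | 50 MHz | 5 MHz | 5 MHz |
| Photon frequency | 5 GHz | 4–5 GHz | 4–5 GHz |
| Atomic drive | required | none | none |
| Mechanical share of photon energy | 1% | 100% | 100% |
| Flux (s$^{-1}$) | $1.5\times10^7$ | $5.0\times10^6$ | $(1.2\text{–}1.4)\times10^8$ |
| $\lambda/\omega_c$ | 0.01 | 0.49 | 0.49 |

For $s=1$, the flux is more than seven times that of Ref. [11], with a mirror ten times slower. Apart from constants and logarithms, Eq. (24) then requires $N\gg10^{10}$ and $g\sqrt{2n_{\rm th}+1}/2\pi\ll20$ kHz. The mirror amplitude must be stable to better than 0.1%.

We do not claim that an existing device meets these conditions. The single-atom limit needs an extremely large $\omega_a$ and is a result of principle. Equation (13) omits internal loss and thermal noise below the cutoff. As in Ref. [11], the Hamiltonian has no diamagnetic term, which would prevent condition (10) for ordinary electric-dipole coupling [26]. Magnetically coupled spins [27] and certain Josephson circuits [28] are predicted to avoid this obstruction.

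## IV. Conclusion

We have shown that the MDCE in a hybrid atom-cavity-mirror model needs no electromagnetic pump and has no lowest mechanical frequency, provided that the atom number or atomic frequency may grow. A static near-critical coupling lets a small stroke close the gap once per period. The mirror creates pairs there and supplies all the energy with which they are emitted. Equations (22) and (24) establish the yield for the full Hamiltonian, and Eq. (27) gives the steady flux. By Eq. (28), a vanishingly small overshoot of the critical point keeps the flux at any chosen value as the mirror is slowed.
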